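\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tr}[1]{\langle #1\rangle}

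\title{Forcing Arbitrary Patterns of the Separation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given constructible sets $E$ and $F$ of integers $\ge 3$, we build a ccc extension of $L$ in which, for every $n\ge3$, the $\bS^1_n$-separation property holds exactly if $n\in E$ and the $\bP^1_n$-separation property holds exactly if $n\in F$. In particular, separation can hold on both sides of every projective level above the second. This answers a question of Hoffelner, which was open already at the third level, and proves a list of consistency statements announced by Harrington in 1975. The continuum can be any regular uncountable cardinal, and lightface $\Sigma^1_n$-separation can be added for all $n\in E$.
\end{abstract}

\section{Introduction}

Which projective pointclasses have the separation property is one of the oldest problems of descriptive set theory. We recall the notions involved.

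\begin{definition}
Let $\Gamma$ be a lightface or boldface projective pointclass and let $\check\Gamma$ be the class of complements of its members.
\begin{itemize}
\item $\Gamma$ has the \emph{separation property} if for all disjoint $A_0,A_1\in\Gamma$ some $D\in\Gamma\cap\check\Gamma$ contains $A_0$ and misses $A_1$.
\item $\Gamma$ has the \emph{reduction property} if for all $A_0,A_1\in\Gamma$ there are disjoint $B_0,B_1\in\Gamma$ with $B_i\subseteq A_i$ and $B_0\cup B_1=A_0\cup A_1$.
\end{itemize}
\end{definition}

In $\ZFC$, separation holds for $\bS^1_1$ and $\bP^1_2$ and fails for their duals. In $L$ it holds at the higher levels on the $\bP$-side only \cite{Addison}. Under projective determinacy the side alternates \cite{Moschovakis}. Under the axiom of determinacy, exactly one class in each pair of dual non-selfdual Wadge classes has the separation property \cite{VanWesep,Steel}.

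Harrington announced in 1975 that forcing gives much more freedom. As recorded in Sami's thesis and reproduced in \cite[footnote 1]{KL1}, the announcement says that for each fixed $n\ge3$ all four combinations of truth values of $\bS^1_n$- and $\bP^1_n$-separation occur in generic extensions of $L$, and that both properties can fail for all $n\ge 3$ at once. The announced paper did not appear. Harrington's notes treat the failure of both properties at the third level. Kanovei and Lyubetsky \cite{KL2} obtained this failure at any fixed level, and their closing remarks indicate a construction for all levels. They also worked out a lightface separation theorem for sets of integers, following a sketch of Harrington \cite{KL3}.

The first forcing construction of $\bS^1_3$-separation for sets of reals is due to Hoffelner \cite{Ho1}, who also treated the lightface version. Recently \cite{Ho3} he found an extension of $L$ with $\CH$ in which $\Sigma^1_n(a)$-separation holds for all $n\ge3$ and all reals $a$. In the same paper he forced $\Pi^1_n$-uniformization for any fixed $n\ge 3$, which gives $\bS^1_n$-separation without $\bP^1_n$-separation. We know of no proof for the remaining combination, separation on both sides, at any level. For $n=3$ it is posed as an open question at the end of \cite{Ho2}.

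We show that all four combinations are possible and can be chosen independently at all levels.

\begin{thmA}
Let $E,F\in L$ be subsets of $\omega\setminus3$ and let $\kappa$ be a regular uncountable cardinal of $L$. There is a ccc generic extension $L[G]$ in which $2^{\aleph_0}=\kappa$ and, for every $n\ge3$,
\begin{enumerate}
\item $\bS^1_n$ has the separation property if and only if $n\in E$;
\item $\bP^1_n$ has the separation property if and only if $n\in F$;
\item neither $\bS^1_n$ nor $\bP^1_n$ has the reduction property.
\end{enumerate}
Each of the failures is witnessed by a pair of lightface sets.
\end{thmA}

\begin{corollary*}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the assertion that both $\bS^1_n$ and $\bP^1_n$ have the separation property for every $n\ge3$.
\end{corollary*}

The lightface theorem of \cite{Ho1} extends as well.

\begin{thmB}
The model of Theorem A can be chosen so that, for every $n\ge3$, the lightface class $\Sigma^1_n$ has the separation property if and only if $n\in E$.
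\end{thmB}

We do not obtain the parameter-preserving form of $\Sigma$-separation proved in \cite{Ho3}, nor lightface separation on the $\Pi$-side. See Section \ref{sec:open}.

Several ideas are taken from earlier work. From \cite{Ho1} come the use of a restricted class of legal coding forcings and the product argument which shows that one of the two sides is always safe for a given real. The higher coding predicates, the protection of a new real from being coded, the replacement of truth by a stage-independent notion of possibility, and the storing of the current restrictions with each pair of $\Sigma^1_n$-sets all appear in \cite{Ho3}. Our relation $\vdash$ is a version of that notion of possibility, and it resembles Robinson's infinite forcing \cite{Robinson}. The main new ingredient is the treatment of separating sets as \emph{partial} functions. Their correctness is a requirement of level $n$, while their totality is a separate requirement of level $n+1$. This produces $\bP^1_n$-separation and makes the levels independent of each other. We also use a simpler coding forcing. The proofs rely only on standard facts about forcing and $L$, as found in \cite{Jech}.

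Section 2 introduces the coding. Section 3 defines the approximations to the final model and shows that they can be amalgamated. Theorem A is proved in Section 4 and Theorem B in Section 5. Section 6 contains a limitation for the reduction property and some questions.

\section{Preliminaries}

\subsection{Notation}

Fix $E$, $F$ and $\kappa$ as in Theorem A. The symbols $\omega_1$ and $\kappa^+$ denote the cardinals of $L$. Reals are elements of $2^\omega$, and $x=(x)_0\oplus(x)_1$ is the splitting of $x$ into its even and odd part. For reals $c,x$ and $e<3$ let
\[\tr{c,x,e}=0^{e+1}1^\frown(c\oplus x).\]
The reals $z_0=0^\omega$ and $z_1=1^\omega$ are not of this form.

Formulas may contain real parameters and terms for these recursive operations. For $n\ge3$, a $\Sigma^1_n$-formula is always written as $\exists y\,\neg\psi$ with $\psi$ a $\Sigma^1_{n-1}$-formula. We write $\forceP_\xi$ for the initial segments of an iteration $\forceP$.

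\subsection{The coding forcing}

Let $T=2^{<\omega}$. In $L$, define $f_\alpha\in\omega^T$ for $\alpha<\omega_1$ by recursion. Let $\gamma_\alpha$ be the least $\gamma>\alpha$ such that $L_\gamma$ is a model of $\mathsf{ZF}^-$ containing $(f_\beta:\beta<\alpha)$, and let $f_\alpha$ be the $<_L$-least element of $\omega^T$ which is Cohen generic over $L_{\gamma_\alpha}$. The recursion is $\Sigma_1$ over $L_{\omega_1}$. So a single parameter-free $\Sigma^1_2$-formula defines $\{f_\alpha:\alpha<\omega_1\}$ in all generic extensions of $L$. Such sequences go back to Jensen and Solovay \cite{JS} and were used by Harrington, see \cite{KL1}. We only need the following strong form of the Luzin property.

\begin{lemma}\label{luzin}
In $L$, let $k\ge1$ and let $\mathcal A$ be an uncountable family of pairwise disjoint $k$-element subsets of $\omega_1$. Then the set of all $(f_{\alpha_1},\dots,f_{\alpha_k})$ with $\{\alpha_1<\dots<\alpha_k\}\in\mathcal A$ is somewhere dense in $(\omega^T)^k$.
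\end{lemma}

\begin{proof}
Otherwise its closure is nowhere dense and has a code in some $L_\delta$ with $\delta<\omega_1$. Choose a member of $\mathcal A$ with $\alpha_1>\delta$. By the product lemma its tuple is Cohen generic over $L_{\gamma_{\alpha_1}}$. So it lies outside the closure, which is absurd.
\end{proof}

\begin{definition}
Let $w$ be a real. The forcing $\Code(w)$ consists of the pairs $(\sigma,a)\in\omega^{<\omega}\times[\omega_1]^{<\omega}$. We let $(\sigma',a')\le(\sigma,a)$ if $\sigma'\supseteq\sigma$, $a'\supseteq a$ and
\[\sigma'(j)\ge f_\alpha(w\res j)\quad\text{whenever }\alpha\in a\text{ and }|\sigma|\le j<|\sigma'|.\]
A \emph{coding iteration} is a finite support iteration of length less than $\kappa$ in which each factor is forced to be either trivial or the restriction of some $\Code(w)$ below a condition. These reals $w$ are the \emph{targets} of the iteration.
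\end{definition}

The forcing $\Code(w)$ is a $\sigma$-centered variant of Hechler forcing. It adds a new real, which witnesses the $\Sigma^1_3$-statement
\[\Phi_3(w):\quad\exists r\in\omega^\omega\ \forall\alpha<\omega_1\ \forall^\infty j\ \ f_\alpha(w\res j)\le r(j).\]
We define parameter-free $\Sigma^1_n$-formulas $\Phi_n$ by
\[\Phi_{n+1}(w):\quad\exists c\ \neg\Phi_n(\tr{c,w,2}).\]

We present a coding iteration by the conditions $p$ which are finite partial functions into $\omega^{<\omega}\times[\omega_1]^{<\omega}$ such that, for $\xi\in\dom p$, the condition $p\res\xi$ forces that the $\xi$-th factor is nontrivial and contains $p(\xi)$. Coding iterations are ccc and have size at most $\kappa$. Up to forcing equivalence they are closed under tails, under restriction below a condition, and under finite support iterations of length less than $\kappa$. For the last point, bound the lengths using the ccc and pad with trivial factors.

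\begin{lemma}\label{exact}
Let $g$ be generic over $L$ for a coding iteration. In $L[g]$, $\Phi_3(x)$ holds if and only if $x$ is a target of the iteration.
\end{lemma}

\begin{proof}
Targets clearly satisfy $\Phi_3$. For the converse, work in $L$ and let $\dot w_\xi$ name the target at $\xi$. Suppose that $p$ forces that $\dot x$ is not a target and that $\dot r$ witnesses $\Phi_3(\dot x)$. For $\alpha<\omega_1$ choose $p_\alpha\le p$ and $m_\alpha$ with
\[p_\alpha\Vdash\forall j\ge m_\alpha\ \ f_\alpha(\dot x\res j)\le\dot r(j).\]
Write $p_\alpha(\xi)=(\sigma^\alpha_\xi,a^\alpha_\xi)$. There is an uncountable $Y\subseteq\omega_1$ on which the following hold.
\begin{itemize}
\item The sets $\dom p_\alpha$ form a $\Delta$-system with root $R$. The number $m_\alpha=m_*$ and the stems $\sigma^\alpha_\xi=\sigma_\xi$ for $\xi\in R$ do not depend on $\alpha$.
\item The sets $a_\alpha=\{\alpha\}\cup\bigcup_{\xi\in R}a^\alpha_\xi$ form a $\Delta$-system with root $a$, and $\alpha\notin a$. The number $k=|a_\alpha\setminus a|$ and the sets $a^\alpha_\xi\cap a$ for $\xi\in R$ do not depend on $\alpha$.
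\end{itemize}
By Lemma \ref{luzin}, the tuples $(f_\gamma:\gamma\in a_\alpha\setminus a)$, $\alpha\in Y$, are dense in a basic open set $U$. We may assume that $U$ prescribes exactly the values on $2^{<h}$. Let $b$ bound these values.

Fix $\beta\in Y$. Extend $p_\beta$ to $p'$ by lengthening each $\sigma_\xi$, $\xi\in R$, which is shorter than $h$ to length $h$. Use values which are at least $b$ and at least $f_\gamma(\rho)$ for all $\gamma\in a_\beta$ and $\rho\in2^{<h}$. Since $p'$ forces $\dot x\ne\dot w_\xi$ for $\xi\in R$, there are $p''\le p'$, $m\ge\max(h,m_*)$, $\rho\in2^m$ and $l\in\omega$ such that
\[p''\Vdash\dot x\res m=\rho\ \wedge\ \dot r(m)=l\ \wedge\ \forall\xi\in R\ (\dot w_\xi\res m\ne\rho).\]
As $\dot w_\xi$ is a $\forceP_\xi$-name, $\dot w_\xi\res m\neq\rho$ is already forced by $p''\res\xi$. Let $h'>m$ exceed the lengths of all stems of $p''$. By density there are infinitely many $\alpha\in Y$ whose tuple lies in $U$ and such that, for all $\gamma\in a_\alpha\setminus a$, we have $f_\gamma(\rho)=l+1$ and $f_\gamma(\rho')=0$ for every $\rho'\neq\rho$ with $h\le|\rho'|<h'$. Choose one with $\dom p_\alpha\cap\dom p''=R$.

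Let $q$ agree with $p''$ and with $p_\alpha$ outside $R$. For $\xi\in R$ let $q(\xi)$ be $p''(\xi)$ with $a^\alpha_\xi$ added to its second coordinate. We check by induction on $\xi$ that $q\res\xi$ is a condition below $p''\res\xi$ and $p_\alpha\res\xi$. The only point is that, for $\xi\in R$ and $\gamma\in a^\alpha_\xi$, the stem $\sigma$ of $p''(\xi)$ is forced to satisfy $\sigma(j)\ge f_\gamma(\dot w_\xi\res j)$ for $|\sigma_\xi|\le j<|\sigma|$. If $\gamma\in a$, this follows from $p''\le p_\beta$. If $\gamma\notin a$ and $j<h$, it follows from $\sigma(j)\ge b$. In the remaining case the right hand side is forced to be $0$.

So $q$ forces $l+1=f_\alpha(\dot x\res m)\le\dot r(m)=l$, a contradiction.
\end{proof}

\subsection{Worlds}

It is convenient to have all generic filters in one universe. From now on we work in an extension $\Omega$ of $L$ by $\Col(\omega,\kappa^+)$. A \emph{world} is a model $L[g]$, where $g\in\Omega$ is generic over $L$ for a coding iteration. A world $M$ is determined by $H(\kappa^+)^M$, and we represent it by this set when it occurs as a parameter. We write $M\le N$ if $N$ is a generic extension of $M$ by a coding iteration of $M$. This is a partial order. Let
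\[C(M)=\{w\in M:M\models\Phi_3(w)\}.\]
By Lemma \ref{exact}, if $M\le N$, then $C(N)$ consists of $C(M)$ and the targets of the iteration leading from $M$ to $N$.

For a world $M$ and a forcing of size at most $\kappa$ in $M$, every condition lies in an $M$-generic filter in $\Omega$. By the factor property of the collapse \cite[Chapter 26]{Jech}, $\Omega$ is a $\Col(\omega,\kappa^+)$-generic extension of every world. Homogeneity gives the following.

\begin{fact}\label{def}
A statement with parameters in a world $M$ holds in $\Omega$ if and only if $M$ satisfies that $\Col(\omega,\kappa^+)$ forces it. In particular, a subset of an element of $M$ which is definable in $\Omega$ from parameters in $M$ belongs to $M$.
\end{fact}

\begin{lemma}\label{product}
Let $M\le M_1$, and let $\theta$ be a formula with parameters in $M$. Suppose that $\theta(M_2,t)$ holds for some $M_2\ge M$ and $t\in M_2$. Then $M_2$ and $t$ can be chosen so that $M_1\cap M_2=M$ and there is a world $N\ge M_1,M_2$ with $C(N)=C(M_1)\cup C(M_2)$.
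\end{lemma}

\begin{proof}
Let $\forceP^1,\forceP^2\in M$ be coding iterations leading to $M_1$ and to the given $M_2$, and let $\dot t$ name $t$. By Fact \ref{def} there is $p\in\forceP^2$ such that $\theta(M[g],\dot t^g)$ holds for every $M$-generic $g\in\Omega$ containing $p$. Choose such a $g$ which is generic over $M_1$, and let $M_2=M[g]$ and $N=M_1[g]$. Mutual genericity gives $M_1\cap M_2=M$.

The order of $\Code(w)$ depends only on $w$. So, by induction on its length, a coding iteration of $M$ is still a coding iteration in any ccc extension of $M$, with the same conditions and the same names for its targets. Applying this to $\forceP^2$ over $M_1$ and to $\forceP^1$ over $M_2$ gives the remaining assertions.
\end{proof}

\section{Legal states}

\subsection{Preliminary considerations}

The final model will be approximated by worlds carrying promises. A promise of level $n$ forbids us to make $\Phi_n$ true of certain reals. A \emph{ban} forbids a single real $\tr{c,w,2}$ and thereby makes $\Phi_{n+1}(w)$ true. A \emph{separator} carries a partial function $d$ from the reals to $2$ and forbids $\tr{c,x,i}$ unless $d(x)=i$. If $d$ ends up total, then its two fibres are complementary $\Sigma^1_n(c)$-sets.

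For $\bP^1_n$-separation we are given $\bS^1_n$-sets $A_0,A_1$ which cover the reals, and we need $x\in A_{d(x)}$ for all $x$. The difficulty is that membership in $A_i$ may depend on $d$. We therefore count totality as a separate promise of level $n+1$, called a \emph{guarantee}. If we drop the guarantee, an approximation in which $d(x)$ is still undefined is legal. It must then already put $x$ into $A_0$ or $A_1$, and we choose $d(x)$ accordingly. The definitions are arranged so that adding this value destroys no $\Sigma^1_n$-statement.

\subsection{Promises and states}

\begin{definition}
Promises are defined by recursion on their level $n\ge3$ and on their rank. A \emph{promise of level $n$} is a tuple $p$ which lists $n$, a real $c_p$ (its \emph{key}), a closed set $J_p$ of promises of level $n$ (its \emph{past}), a set $Z_p\subseteq J_p$ of separators, and one of the following kinds with its data. Here a set $J$ is \emph{closed} if $J_q\subseteq J$ for all $q\in J$.
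\begin{enumerate}
\item A \emph{ban} has a real $w_p$, its \emph{target}. Its past is empty.
\item A \emph{$\Pi$-separator} has a pair $\varphi^p_0(x),\varphi^p_1(x)$ of $\Sigma^1_n$-formulas. Its past is empty.
\item A \emph{$\Sigma$-separator} also has such a pair. This kind exists only if $n\in E$.
\item A \emph{guarantee} is for a separator $q$ of level $n-1\ge3$ and has $c_p=c_q$. Guarantees for $\Pi$-separators exist only if $n-1\in F$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $2\le m\le\omega$. An \emph{$m$-state} $s$ consists of a world $M^s$ and, for each finite $k$ with $3\le k\le m$,
\begin{itemize}
\item a closed set $I^s_k$ of promises of level $k$ with pairwise distinct keys, such that each guarantee in $I^s_k$ is for a member of $I^s_{k-1}$;
\item for each separator $q\in I^s_k$, a partial function $d^s_q$ from $2^\omega\cap M^s$ to $2$.
\end{itemize}
The sequence of all these sets and functions must belong to $H(\kappa^+)^{M^s}$. We put $I^s_2=\emptyset$.
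\end{definition}

Thus a $2$-state is just a world. A \emph{value} of $s$ is a triple $(q,x,i)$ with $d^s_q(x)=i$. It has the level of $q$, and it is a $\Sigma$-value or a $\Pi$-value according to the kind of $q$. A separator $q\in I^s_k$ is
\begin{itemize}
\item \emph{total} in $s$ if $d^s_q$ is defined on all reals of $M^s$;
\item \emph{guaranteed} in $s$ if $s$ contains a guarantee for $q$;
\item \emph{flexible} in $s$ if $q\in Z_r$ for all $r\in I^s_k$ with $q\in J_r$.
\end{itemize}
The set $W_k(s)$ of reals \emph{coded} at level $k$ is $C(M^s)$ if $k=3$, and is the set of targets of the bans in $I^s_{k-1}$ if $k>3$. The set of reals \emph{forbidden} at level $k$ is
\begin{align*}
X_k(s)={}&\{\tr{c_p,w_p,2}:p\in I^s_k\text{ a ban}\}\ \cup\\
&\{\tr{c_q,x,i}:q\in I^s_k\text{ a separator},\ x\in M^s,\ i<2,\ (x,i)\notin d^s_q\}.
\end{align*}
The reals $z_0,z_1$ are never forbidden.

For $m$-states we write $s\le t$ if $M^s\le M^t$ and, at each level $k$,
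\[I^s_k=\{p\in I^t_k:c_p\in M^s\}\quad\text{and}\quad d^s_q=d^t_q\res M^s\text{ for all separators }q\in I^s_k.\]
So new promises have new keys, and new values of old separators have new arguments. We write $s|n$ for the $n$-state obtained by deleting the levels above $n$.

Now let $3\le n<\omega$ and let $s,t$ be $n$-states. We write $s^-=s|(n-1)$ and call $I^s_n$ the \emph{top layer} of $s$. If $J\in M^s$ is a closed subset of $I^s_n$, then $s[J]$ is $s$ with its top layer cut down to $J$. We need three more relations.
\begin{itemize}
\item $s\preceq t$ if $s^-\le t^-$, every $p\in I^t_n$ with $c_p\in M^s$ lies in $I^s_n$, and $d^s_p=d^t_p\res M^s$ whenever such a $p$ is a separator.
\item $s\le_Zt$ if $s^-\le t^-$, $I^s_n=I^t_n$, and each separator $q\in I^s_n$ satisfies $d^s_q\subseteq d^t_q\res M^s$, with equality if $q\notin Z$. If $s\le_\emptyset t$, we call $t$ a \emph{plain extension} of $s$.
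\item $t$ is a \emph{filling} of $s$ if it arises from $s$ by adding values of flexible separators of level $n$, with no other change.
\end{itemize}
These relations are transitive. Moreover $s\le_\emptyset t$ implies $s\le t$, which implies $s\preceq t$, and always $s\preceq s[J]$. Note that
\begin{equation}\label{forb}
s\preceq t\quad\text{implies}\quad X_n(t)\cap M^s\subseteq X_n(s),
\end{equation}
with equality if $s\le t$.

An $n$-state $s$ is \emph{sound} if $W_n(s)\cap X_n(s)=\emptyset$ and its guaranteed separators of level $n-1$ are flexible. It is \emph{full} if its guaranteed separators of level $n-1$ are total.

\begin{lemma}\label{span}
Let $u$ be an $n$-state and $\mathcal S$ a set of sound $n$-states $s\preceq u$. If $W_n(u)=\bigcup_{s\in\mathcal S}W_n(s)$ and $I^u_{n-1}=\bigcup_{s\in\mathcal S}I^s_{n-1}$, then $u$ is sound.
\end{lemma}

\begin{proof}
A real in $W_n(s)$ lies in $M^s\setminus X_n(s)$, so it is not in $X_n(u)$ by \eqref{forb}. Let $p\in I^u_n$ be a guarantee for $q$, and let $q\in J_r$ with $r\in I^s_{n-1}$. Then $q\in I^s_{n-1}$, so $c_p=c_q\in M^s$ and hence $p\in I^s_n$. As $s$ is sound, $q\in Z_r$.
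\end{proof}

\subsection{The definition of legality}

\begin{definition}\label{legal}
We define which $n$-states $s$ are \emph{legal}, and a relation $s\vdash\varphi$ for $\Sigma^1_n$-sentences $\varphi$ with parameters in $M^s$. Every $2$-state is legal, and for these $s\vdash\varphi$ means $M^s\models\varphi$. Let $n\ge3$.
\begin{enumerate}
\item An $n$-state $t$ with $t^-$ legal \emph{has a witness} for $\exists y\,\neg\psi(y)$ if $t^-\nvdash\psi(y)$ for some real $y\in M^t$. We let $s\vdash\varphi$ if some legal plain extension of $s$ has a witness for $\varphi$.
\item Let $p$ be a promise of level $n$ with $J_p\in M^s$ and $J_p\subseteq I^s_n$. We do not require $p\in I^s_n$. Put
\[\Ext_p(s)=\{t:t\text{ is legal and }s[J_p]\le_{Z_p}t\}.\]
The notions below which mention $\Ext_p(s)$ presuppose that it is defined.
\item Let $q$ be a separator of level $n$, let $x\in M^s$ and $i<2$. If $q$ is a $\Sigma$-separator, then $(q,x,i)$ is \emph{admissible} in $s$ if no member of $\Ext_q(s)$ has a witness for $\varphi^q_{1-i}(x)$. If $q$ is a $\Pi$-separator, then $(q,x,i)$ is \emph{admissible} in $s$ if $s\vdash\varphi^q_i(x)$.
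\item A guarantee $p$ of level $n$ for $q$ is \emph{justified} in $s$ if for every $t\in\Ext_p(s)$ with $q\in I^t_{n-1}$ and every real $x\in M^t$, one of $(q,x,0)$ and $(q,x,1)$ is admissible in $t^-$.
\item The state $s$ is \emph{prelegal} if $s^-$ is legal, $s$ is sound and full, the guarantees in $I^s_n$ are justified in $s$, and the $\Sigma$-values of $s$ of level $n$ are admissible in $s$.
\item A set $\mathcal X$ of prelegal $n$-states with a common top layer is \emph{self-supporting} if for every $s\in\mathcal X$ and every $\Pi$-value $(q,x,i)$ of $s$ of level $n$, some plain extension of $s$ in $\mathcal X$ has a witness for $\varphi^q_i(x)$. A state is \emph{legal} if it belongs to a self-supporting set.
\end{enumerate}
An $\omega$-state $s$ is legal if all $s|n$ are. For such $s$ and a $\Sigma^1_n$-sentence $\varphi$, $s\vdash\varphi$ means $s|n\vdash\varphi$.
\end{definition}

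This is a recursion on $n$ and, for fixed $n$, on the rank of the top layer. Indeed, prelegality of a state with top layer $I$ refers only to notions for $(n-1)$-states and to the legality of $n$-states with top layer $J_p$ for some $p\in I$. The states form a set, so all these notions are definable in $\Omega$ from $E,F,\kappa$, uniformly in $n$, and Fact \ref{def} applies to them.

All values of level $n$ of a legal $n$-state are admissible in it. By induction on $n$, the relation $\vdash$ does not distinguish a term from its value.

\begin{lemma}\label{persist}
Suppose that $s\preceq t$ and that $\Ext_p(s)$ and $\Ext_p(t)$ are both defined, or that $t$ is a filling of $s$ and $p\in I^s_n$. Then $\Ext_p(t)\subseteq\Ext_p(s)$. So if $p$ is a guarantee justified in $s$, it is justified in $t$. If $p$ is a $\Sigma$-separator and $(p,x,i)$ is admissible in $s$, it is admissible in $t$.
\end{lemma}

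\begin{proof}
In the first case $s[J_p]\le_\emptyset t[J_p]$. In the second case $s[J_p]\le_{Z_p}t[J_p]$, since the flexible members of $J_p$ lie in $Z_p$.
\end{proof}

\subsection{Amalgamation of legal states}

An amalgam of legal states has new reals, so it is usually not full. The next definition describes what remains true of it.

\begin{definition}
Let $3\le n<\omega$. An $n$-state $u$ is \emph{covered} if $u^-$ is legal, $u$ is sound, and
\begin{enumerate}
\item each guarantee in $I^u_n$ is justified in some full $t\preceq u$;
\item each $\Sigma$-value of $u$ of level $n$ is admissible in some full $t\preceq u$;
\item each $\Pi$-value of $u$ of level $n$ is admissible in some legal $t\preceq u$.
\end{enumerate}
\end{definition}

Legal states are full and covered. Full covered states are prelegal by Lemma \ref{persist}. If $u$ is covered, so is every $u[J]$.

We prove Lemmas \ref{main}--\ref{glue} by simultaneous induction on the height of the states, where an $n$-state has height $n$. At height $n$, Lemma \ref{main} uses Lemmas \ref{abs}, \ref{fill} and \ref{glue} at height $n-1$ only. Each of the other lemmas uses only lemmas which precede it, at heights up to $n$. At height $2$, Lemma \ref{abs}(c) is Shoenfield's theorem, Lemma \ref{glue} is trivial, and nothing else is needed.

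\begin{lemma}\label{main}
Let $u$ be a covered $n$-state.
\begin{enumerate}
\item[(a)] There is a full covered state $u'$, called a \emph{completion} of $u$, which arises from $u$ by adding values of guaranteed separators of level $n-1$ and has the following properties. If $u^-\vdash\psi$, then $u'^-\vdash\psi$. If $t\preceq u$ is full, then $t^-\le u'^-$.
\item[(b)] Suppose that $u$ is full, $t\preceq u$ is legal and $t\vdash\varphi$. Then some full covered plain extension of $u$ has a witness for $\varphi$.
\item[(c)] If $u$ is full, then $u$ is legal.
\end{enumerate}
\end{lemma}

A completion does not change level $n$. So if $t$ is full, each of the relations $\preceq$, $\le$, $\le_\emptyset$ which holds between $t$ and $u$ also holds between $t$ and $u'$.

The proof uses one more relation. Let $v$ be a legal $k$-state, $k\ge 3$, and let $v'$ be a filling of $v$. For a plain extension $t$ of $v$, let $t+v'$ be $t$ with the values of $v'$ of level $k$ added. It is a filling of $t$ and a plain extension of $v'$. We write $v\sqsubseteq v'$ if $t+v'$ is legal for every legal plain extension $t$ of $v$.

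\begin{proof}
We use induction on the rank of the top layer $I$ of $u$.

(a) If $n=3$, then $u$ is already full. Let $n>3$. Let $\mathcal V$ be the set of all $v\sqsupseteq u^-$ which arise from $u^-$ by adding values of separators guaranteed in $u$. For $v\in\mathcal V$ let $u_v$ be $u$ with $u^-$ replaced by $v$. By Lemma \ref{fill}(a), $v$ is legal and $u^-\vdash\psi$ implies $v\vdash\psi$.

Let $t\preceq u$ be full. Suppose that $q\in I^t_{n-1}$ has a guarantee $p\in I$. Then $c_p=c_q\in M^t$, so $p\in I^t_n$ and $q$ is total in $t$. Thus no value of $q$ with argument in $M^t$ has been added, and so $t^-\le v$. It follows that $t\preceq u_v$ for all such $t$, and therefore that $u_v$ is covered.

By Fact \ref{def}, the partial order $(\mathcal V,\sqsubseteq)$ belongs to $M^u$. By Lemma \ref{fill}(c) and Zorn's lemma in $M^u$, it has a maximal element $v$. We claim that $u_v$ is full. If not, choose a guarantee $p\in I$ of least rank whose separator $q$ is not total in $v$, and a real $x\in M^u\setminus\dom d^v_q$. Then $u_v[J_p]$ is full and covered. By (c) for the top layer $J_p$ it is legal, so it lies in $\Ext_p(u_v)$. By Lemma \ref{persist}, $p$ is justified in $u_v$. Hence some $(q,x,i)$ is admissible in $v$. As $u$ is sound, $q$ is flexible. By Lemma \ref{fill}(b), adding this value gives a larger element of $\mathcal V$, a contradiction.

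(b) Let $t'$ be a legal plain extension of $t$ with a witness for $\varphi$. By Lemma \ref{product} we may assume that $M^u\cap M^{t'}=M^t$ and that some $N\ge M^u,M^{t'}$ satisfies $C(N)=C(M^u)\cup C(M^{t'})$. Both $u^-$ and $t'^-$ extend $t^-$. So Lemma \ref{glue} gives a legal $(n-1)$-state $v\ge u^-,t'^-$ on $N$ whose promises are those of $u^-$ and $t'^-$.

Let $u_1$ be the $n$-state with $u_1^-=v$ and top layer $I$, in which a separator $q\in I$ carries $d^u_q\cup d^{t'}_q$ if $c_q\in M^t$, and $d^u_q$ otherwise. In the first case $q\in I^t_n=I^{t'}_n$, and both functions restrict to $d^t_q$ on $M^t$. So $u_1$ is a well-defined plain extension of $u$. If $p\in I$ and $c_p\in M^{t'}$, then $c_p\in M^t$ and so $p\in I^{t'}_n$. Hence $t'\preceq u_1$.

By Lemma \ref{span}, applied to $\{u,t'\}$, the state $u_1$ is sound. Its guarantees of level $n$ are those of $u$, and each of its values of level $n$ is a value of $u$ or of the legal state $t'$. So $u_1$ is covered. Let $u_2$ be a completion of $u_1$. Since $u$ and $t'$ are full, $u\le_\emptyset u_2$ and $t'^-\le u_2^-$. By Lemma \ref{abs}(c) at height $n-1$, the witness in $t'$ is also a witness in $u_2$.

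(c) The full covered states with top layer $I$ are prelegal. By (b) they form a self-supporting set.
\end{proof}

\begin{lemma}\label{abs}
Let $s,t$ be legal $n$-states and let $\varphi$ be a $\Sigma^1_n$-sentence with parameters in $M^s$.
\begin{enumerate}
\item[(a)] Every $s[J]$ is legal.
\item[(b)] If $s\preceq t$ and $s\vdash\varphi$, then $t\vdash\varphi$.
\item[(c)] If $s\le t$, then $s\vdash\varphi$ if and only if $t\vdash\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The state $s[J]$ is full and covered, so (a) follows from Lemma \ref{main}(c). Part (b) follows from Lemma \ref{main}(b) and (c), and gives one direction of (c). For the other, let $t'$ be a legal plain extension of $t$ with a witness for $\varphi$. Then $t'[I^s_n]$ is a legal plain extension of $s$ with the same witness.
\end{proof}

\begin{lemma}\label{fill}
Let $u$ be a legal $n$-state.
\begin{enumerate}
\item[(a)] If $u\sqsubseteq u'$, then $u'$ is legal and $u\vdash\varphi$ implies $u'\vdash\varphi$. The relation $\sqsubseteq$ partially orders the legal $n$-states.
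\item[(b)] Let $q\in I^u_n$ be flexible, let $x\notin\dom d^u_q$, and let $(q,x,i)$ be admissible in $u$. If $u^*$ is $u$ with this value added, then $u\sqsubseteq u^*$.
\item[(c)] If $\mathcal C\in M^u$ is a nonempty $\sqsubseteq$-chain of states on $M^u$, then its union $u^*$ is an upper bound of $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $u'=u+u'$. The states $t$ and $t+u'$ have the same witnesses. If $u\sqsubseteq u'\sqsubseteq u''$, then $t+u''=(t+u')+u''$.

We prove (b) and (c) together, with $\mathcal C=\{u\}$ in case (b). Let $\mathcal T$ be the set of legal plain extensions of members of $\mathcal C$, and write $t^*=t+u^*$ for $t\in\mathcal T$. We first note the following.
\begin{itemize}
\item[$(*)$] Each value of $t^*$ of level $n$ is admissible in some $t_1\in\mathcal T$ with $t_1^*=t^*$.
\end{itemize}
In case (b) take $t_1=t$. The added value is admissible in $t$ by Lemma \ref{persist} or Lemma \ref{abs}(c). In case (c), let $t$ extend $u_0\in\mathcal C$. The value occurs in $t_1=t+u_1$ for some $u_1\sqsupseteq u_0$ in $\mathcal C$, and $t_1$ is a legal plain extension of $u_1$.

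Each $t^*$ is a filling of $t$, so it is sound and full and its guarantees are justified. By $(*)$ and Lemma \ref{persist} it is prelegal. Given a $\Pi$-value $(r,y,j)$ of $t^*$ of level $n$, take $t_1$ as in $(*)$ and a legal plain extension $t_2$ of $t_1$ with a witness for $\varphi^r_j(y)$. Then $t_2\in\mathcal T$, and $t_2^*$ is a plain extension of $t^*$ with the same witness. So $\{t^*:t\in\mathcal T\}$ is self-supporting, and all $t^*$ are legal.
\end{proof}

The next two lemmas include the height $m=\omega$. This case is treated after the induction over the finite heights is complete.

\begin{lemma}\label{extend}
Let $2\le n\le m\le\omega$ with $n$ finite, and let $u$ be an $m$-state with $u|n$ legal. Suppose that for every finite $k$ with $n<k\le m$,
\begin{itemize}
\item $u|k$ is sound;
\item each guarantee in $I^u_k$ is justified in $s|k$ for some legal $s\le u$;
\item each value of $u$ of level $k$ is a value of some legal $s\le u$.
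\end{itemize}
Then adding values of guaranteed separators of levels $\ge n$ turns $u$ into a legal state $u'$ such that $s\le u'$ for all legal $s\le u$, and such that $u|n\vdash\varphi$ implies $u'|n\vdash\varphi$.
\end{lemma}

\begin{proof}
Let $u_n=u$. Suppose that $u_{k-1}|(k-1)$ is legal, that $u_{k-1}$ agrees with $u$ at the levels $\ge k-1$, and that $s\le u_{k-1}$ for all legal $s\le u$. Then $u_{k-1}|k$ is covered. Replace it by a completion to obtain $u_k$. By Lemma \ref{main}, the three assumptions hold for $u_k$.

We always take the least completion in a wellorder belonging to $M^u$. Then the construction lies in $M^u$ by Fact \ref{def}. Step $k$ changes only level $k-1$, so the construction converges to a state $u'$ as required.
\end{proof}

A set $\mathcal S$ of $m$-states is \emph{coherent} if for all $s,t\in\mathcal S$ there is a state $r\le s,t$ with $M^r=M^s\cap M^t$.

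\begin{lemma}\label{glue}
Let $N$ be a world and let $\mathcal S\in N$ be a nonempty coherent set of legal $m$-states, of size at most $\kappa$ in $N$. Suppose that $M^s\le N$ for all $s\in\mathcal S$ and that $C(N)=\bigcup_{s\in\mathcal S}C(M^s)$. Then there is a legal $m$-state on $N$ which extends every member of $\mathcal S$ and has no promises other than theirs.
\end{lemma}

\begin{proof}
Let $u$ consist of $N$ and of all promises and values of members of $\mathcal S$. Let $s,t\in\mathcal S$, and let $r$ be given by coherence. A promise of $t$ with key in $M^s$ belongs to $r$ and hence to $s$. If it is a separator, then its values in $t$ with argument in $M^s$ are values of $r$ and hence of $s$. So the keys at each level of $u$ are distinct, each $d^u_q$ is a function, and $s\le u$ for all $s\in\mathcal S$. Every $u|k$ is sound by Lemma \ref{span}. Now apply Lemma \ref{extend} with $n=2$.
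\end{proof}

\subsection{Some consequences}

\begin{corollary}\label{add}
Let $s$ be a legal $m$-state, $3\le m\le\omega$. Let $w\in M^s\setminus X_3(s)$ and let $N$ be a $\Code(w)$-generic extension of $M^s$. Let $u$ be an $m$-state on $N$ with the same values as $s$, whose promises are those of $s$ and finitely many new ones with keys outside $M^s$. Suppose that
\begin{itemize}
\item each new ban of level $k<m$ has its target in $M^s\setminus X_{k+1}(s)$;
\item each guaranteed separator of $u$ is flexible in $u$;
\item each new guarantee of level $k$ is justified in $s|k$.
\end{itemize}
Then adding values of guaranteed separators turns $u$ into a legal state $u'\ge s$.
\end{corollary}

\begin{proof}
We have $s\le u$ and $W_k(u)\subseteq M^s\setminus X_k(s)$ for all $k$. So each $u|k$ is sound by \eqref{forb}, and Lemma \ref{extend} applies with $n=2$.
\end{proof}

Unless stated otherwise we use this with $w=z_0$. Note that $N$ contains new reals, which can serve as keys.

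\begin{corollary}\label{lift}
Let $s$ be a legal $\omega$-state and let $v\ge s|n$ be a legal $n$-state, $n\ge3$. Suppose that every member of $I^v_n\setminus I^s_n$ is a ban with target $z_0$ or $z_1$. Then there is a legal $\omega$-state $t\ge s$ with $t|(n-1)=v^-$ such that $v\vdash\varphi$ implies $t\vdash\varphi$. If the separators of level $n$ guaranteed in $s$ are total in $v$, then $t|n=v$.
\end{corollary}

\begin{proof}
Let $u$ be $v$ followed by the levels of $s$ above $n$. Then $s\le u$. For $k>n$ we have $W_k(u)\subseteq W_k(s)\cup\{z_0,z_1\}$, and $I^u_{k-1}$ contains no new promise with nonempty past. So $u|k$ is sound, and Lemma \ref{extend} applies.
\end{proof}

\begin{lemma}\label{decode}
Let $s$ be a legal $n$-state, $n\ge3$, and let $w\in M^s$. Then $s\vdash\Phi_n(w)$ if and only if $w\notin X_n(s)$.
\end{lemma}

\begin{proof}
We use induction on $n$. A legal $n$-state $t$ has a witness for $\Phi_n(w)$ if and only if $w\in W_n(t)$. For $n=3$ this is the definition. For $n>3$, by the induction hypothesis, a witness is a real $c$ with $\tr{c,w,2}\in X_{n-1}(t)$, that is, the key of a ban of level $n-1$ with target $w$.

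So if $s\vdash\Phi_n(w)$, then $w\in W_n(t)$ for a legal plain extension $t$ of $s$. Thus $w\notin X_n(t)\supseteq X_n(s)$. Conversely, let $w\notin X_n(s)$ and apply Corollary \ref{add} with $m=n$. If $n=3$, use $\Code(w)$ and no new promise. If $n>3$, use $\Code(z_0)$ and one new ban of level $n-1$ with target $w$. The result is a legal plain extension $t$ of $s$ with $w\in W_n(t)$.
\end{proof}

A pair $\varphi_0(x),\varphi_1(x)$ of $\Sigma^1_n$-formulas with parameters in $M^s$ is \emph{exclusive} over the $n$-state $s$ if there is no legal plain extension $v$ of $s$ with a real $x\in M^v$ such that $v\vdash\varphi_0(x)$ and $v\vdash\varphi_1(x)$.

\begin{lemma}\label{side}
Let $q$ be a $\Sigma$-separator of level $n$ whose pair is exclusive over an $n$-state $s$ with top layer $J_q$. Let $t$ be a legal $n$-state such that $J_q\subseteq I^t_n$, $s\le_\emptyset t[J_q]$, and all members of $Z_q$ are total in $t$. Then for every real $x\in M^t$, one of $(q,x,0)$ and $(q,x,1)$ is admissible in $t$.
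\end{lemma}

\begin{proof}
The state $v=t[J_q]$ is a legal plain extension of $s$. By totality, $\Ext_q(t)$ is the set of legal plain extensions of $v$. So $(q,x,i)$ is admissible in $t$ if and only if $v\nvdash\varphi^q_{1-i}(x)$. This holds for some $i$ by exclusiveness.
\end{proof}

\section{Boldface separation}

\subsection{Definition of the iteration}

Let $\top_2$ and $\bot_2$ be a trivially true and a trivially false $\Sigma^1_2$-formula. Put $\top_{n+1}=\exists y\,\neg\bot_n$ and $\bot_{n+1}=\exists y\,\neg\top_n$. By induction, every $n$-state $t$ with $t^-$ legal has a witness for $\top_n$ and none for $\bot_n$. For $n\ge3$ let $o_n$ be the $\Pi$-separator of level $n$ with key $z_0$ and both formulas equal to $\top_n$.

We start with any legal $\omega$-state $s_0$ on $L$ which contains every $o_n$ and no guarantee for any $o_n$. For Theorem A it suffices to take no other promises and no values. This state is legal, as $C(L)=\emptyset$ by Lemma \ref{exact}. A different choice will be made in Section \ref{sec:light}.

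A \emph{type} is a finite set $\tau(x)$ of $\Sigma^1_n$-formulas and negations of $\Sigma^1_n$-formulas, for a single $n\ge2$. A legal $\omega$-state $t$ \emph{realizes} $\tau$ if there is a real $x\in M^t$ such that $t\vdash\varphi(x)$ for each $\Sigma^1_n$-formula $\varphi\in\tau$ and $t\nvdash\varphi(x)$ for each $\neg\varphi\in\tau$. We consider two sorts of \emph{tasks}.
\begin{enumerate}
\item Given a type, realize it.
\item Given $n\ge 3$, a pair of $\Sigma^1_n$-formulas and one of the kinds $\Sigma$, $\Pi$, contain a guaranteed separator of level $n$ of this kind with this pair.
\end{enumerate}
By Lemma \ref{abs}(c), a task fulfilled by a legal $\omega$-state is fulfilled by all its legal extensions.

In $L$ we define a continuous sequence $(\forceP^\alpha:\alpha<\kappa)$ of coding iterations, each an initial segment of the later ones. Along with it we define names for a $\le$-increasing sequence of legal $\omega$-states $s_\alpha$, where the world $M_\alpha$ of $s_\alpha$ is the extension by $\forceP^\alpha$. Since $\kappa^\omega=\kappa$, we can fix a bookkeeping function which presents each nice name for a task at cofinally many stages.

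\emph{Successor stages.} Suppose that stage $\alpha$ presents a task with parameters in $M_\alpha$ which is fulfilled by some legal $t\ge s_\alpha$. Then take such a $t$. Otherwise let $t=s_\alpha$. Extend $t$ by Corollary \ref{add}, so that $M^t$ contains a real outside $M_\alpha$. By Fact \ref{def}, $M_\alpha$ contains a coding iteration, a condition and a name such that every generic filter containing the condition interprets the name as a state with these properties on the corresponding extension. This is a statement of $M_\alpha$, so the maximal principle provides $\forceP^\alpha$-names for the three objects. We continue with this iteration, restricted below the condition, and let $s_{\alpha+1}$ be the named state.

\emph{Limit stages.} If $\lambda<\kappa$ is a limit, then $\{s_\alpha:\alpha<\lambda\}\in M_\lambda$ is coherent, and $C(M_\lambda)=\bigcup_{\alpha<\lambda}C(M_\alpha)$ by Lemma \ref{exact}. Lemma \ref{glue} gives a legal state $s_\lambda$ on $M_\lambda$ above all earlier $s_\alpha$. We choose a name for it in the same way.

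Let $\forceP$ be the direct limit and let $G\in\Omega$ be $\forceP$-generic over $L$. Every condition lies in such a filter, so what we prove about $L[G]$ is forced. The forcing $\forceP$ is ccc and has size $\kappa$. Every real of $L[G]$ lies in some $M_\alpha$, and $2^{\aleph_0}=\kappa$ in $L[G]$.

\subsection{Discussion of the resulting universe}

\begin{lemma}\label{truth}
Let $\alpha<\kappa$. For formulas with parameters in $M_\alpha$ the following hold.
\begin{enumerate}
\item[(a)] If $\varphi$ is a $\Sigma^1_n$-sentence, $n\ge2$, then $L[G]\models\varphi$ if and only if $s_\alpha\vdash\varphi$.
\item[(b)] A type realized by a legal $t\ge s_\alpha$ is satisfied by a real in $L[G]$.
\item[(c)] If $n\ge3$, a pair of $\Sigma^1_n$-formulas defining disjoint sets in $L[G]$ is exclusive over $s_\alpha|n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a type $\tau$ realized by a legal $t\ge s_\alpha$ is realized by some $s_\gamma$ with $\gamma\geq\alpha$. Let $\beta\ge\alpha$ be a stage which presents $\tau$. By Lemma \ref{product} we can choose $t$ so that $M^t\cap M_\beta=M_\alpha$ and Lemma \ref{glue} applies to $\{t,s_\beta\}$. Their common extension realizes $\tau$. Hence so does $s_{\beta+1}$.

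We prove (a) by induction on $n$, for all $\alpha$. The case $n=2$ is Shoenfield's theorem. Let $\varphi$ be $\exists y\,\neg\psi(y)$. If $\varphi$ holds in $L[G]$, then by the induction hypothesis $s_\beta|n$ has a witness for $\varphi$ for some $\beta\ge\alpha$. So $s_\beta\vdash\varphi$, and $s_\alpha\vdash\varphi$ by Lemma \ref{abs}(c). Conversely, let $v$ be a legal plain extension of $s_\alpha|n$ with a witness for $\varphi$. Corollary \ref{lift} gives a legal $t\ge s_\alpha$ with $t|(n-1)=v^-$. It realizes $\{\neg\psi\}$, so some $s_\gamma$ does too. By the induction hypothesis $\varphi$ holds in $L[G]$.

Part (b) follows from (a) and the first paragraph. Part (c) follows from (b) and Corollary \ref{lift}.
\end{proof}

\begin{lemma}\label{delta}
Let $q$ be a separator of level $n$ which is guaranteed in some $s_\alpha$. In $L[G]$ let $A_i=\{x:\varphi^q_i(x)\}$ and $D_i=\{x:\Phi_n(\tr{c_q,x,i})\}$. Then $D_0$ and $D_1$ are complementary $\Sigma^1_n(c_q)$-sets. If $q$ is a $\Sigma$-separator, then $A_i\subseteq D_i$. If $q$ is a $\Pi$-separator, then $D_i\subseteq A_i$.
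\end{lemma}

\begin{proof}
Let $x\in M_\beta$ with $\beta\ge\alpha$, and let $s=s_\beta|n$. By Lemmas \ref{decode} and \ref{truth}, $x\in D_i$ if and only if $d^s_q(x)=i$. As $q$ is total in $s$, this holds for exactly one $i$, and $(q,x,i)$ is admissible in $s$.

If $q$ is a $\Pi$-separator, then $s\vdash\varphi^q_i(x)$ and so $x\in A_i$. Let $q$ be a $\Sigma$-separator and suppose that $x\in A_{1-i}$. Then a legal plain extension $t$ of $s$ has a witness for $\varphi^q_{1-i}(x)$. But $t[J_q]\in\Ext_q(s)$, which contradicts admissibility.
\end{proof}

\begin{lemma}\label{positive}
In $L[G]$, $\bS^1_n$-separation holds for $n\in E$ and $\bP^1_n$-separation holds for $n\in F$.
\end{lemma}

\begin{proof}
Let $\varphi_0,\varphi_1$ be $\Sigma^1_n$-formulas defining the sets $A_0,A_1$ in $L[G]$. In the \emph{$\Sigma$-case} we assume that $n\in E$ and $A_0\cap A_1=\emptyset$. In the \emph{$\Pi$-case} we assume that $n\in F$ and $A_0\cup A_1=2^\omega$, so that the complements are an arbitrary disjoint pair of $\bP^1_n$-sets. Let $\alpha$ be a stage which presents the corresponding task, with the parameters in $M_\alpha$, and let $s=s_\alpha$. By Lemma \ref{delta} it suffices to show that some legal extension of $s$ fulfils the task.

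Let $Y_k$ be the set of separators of level $k$ guaranteed in $s$. Take a $\Code(z_0)$-generic extension of $M^s$ and a new real $c$ in it. Let $q$ be the separator of level $n$ of the required kind with key $c$ and pair $\varphi_0,\varphi_1$. In the $\Sigma$-case put $J_q=I^s_n$ and $Z_q=Y_n$. Let $p$ be the guarantee for $q$ with $J_p=I^s_{n+1}$ and $Z_p=Y_{n+1}$. After adding $q$ and $p$ to $s$, all guaranteed separators are flexible. By Corollary \ref{add} it remains to check that $p$ is justified in $s|(n+1)$.

So let $t\in\Ext_p(s|(n+1))$ with $q\in I^t_n$, and let $x\in M^t$. The members of $Z_p$ are total in $s$, so $t$ is a legal plain extension of $s|(n+1)$.

In the $\Sigma$-case, the members of $Z_q$ are guaranteed in $t$ and hence total in $t$. The pair of $q$ is exclusive over $s|n$ by Lemma \ref{truth}(c). By Lemma \ref{side}, some $(q,x,i)$ is admissible in $t^-$.

In the $\Pi$-case, Corollary \ref{lift} at height $n+1$ gives a legal $\omega$-state $t'\ge s$ with $t'|n=t^-$. By Lemma \ref{truth}(b), $t'$ does not realize $\{\neg\varphi_0,\neg\varphi_1\}$. So $t^-\vdash\varphi_i(x)$ for some $i$, and $(q,x,i)$ is admissible in $t^-$.
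\end{proof}

\subsection{Failure of separation and reduction}

\begin{lemma}\label{failS}
If $n\geq 3$ and $n\notin E$, then in $L[G]$ there are two disjoint $\Sigma^1_n$-sets which no $\bD^1_n$-set separates.
\end{lemma}

\begin{proof}
Let $A_i=\{x:\Phi_n(\tr{z_0,x,i})\}$. By Lemmas \ref{decode} and \ref{truth}, $A_i$ is the set of reals at which $o_n$ takes the value $i$. So the two sets are disjoint. Suppose that $\Sigma^1_n$-formulas $\psi_0,\psi_1$ with parameters in $M_\alpha$ define complementary sets $B_i\supseteq A_i$, and let $s=s_\alpha$.

Apply Corollary \ref{add} without new promises to get a legal $u\ge s$ and a real $x\in M^u\setminus M^s$. The key of $o_n$ lies in $L$, so $o_n$ is not guaranteed in any extension of $s_0$. Hence $d^u_{o_n}(x)$ is undefined. By Lemma \ref{truth}(b) we have $u\vdash\psi_i(x)$ for some $i$.

For a legal plain extension $v$ of $u|n$, let $v'$ be $v$ with the value $(o_n,x,1-i)$ added. Then $v'$ is sound and full. It is a plain extension of $s|n$, so its guarantees of level $n$ are justified by Lemma \ref{persist}. There are no $\Sigma$-separators of level $n$, so $v'$ is prelegal. The set of all $v'$ is self-supporting: the added value only asks for a witness for $\top_n$, and $v\le_\emptyset v_1$ implies $v'\le_\emptyset v_1'$. So all $v'$ are legal.

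Choose $v$ with a witness for $\psi_i(x)$. Then $v'\vdash\psi_i(x)$, and $v'\vdash\Phi_n(\tr{z_0,x,1-i})$ by Lemma \ref{decode}. Since $B_i\cap A_{1-i}=\emptyset$, this contradicts Lemma \ref{truth}(c).
\end{proof}

\begin{lemma}\label{failP}
If $n\geq 3$ and $n\notin F$, then in $L[G]$ there are two disjoint $\Pi^1_n$-sets which no $\bD^1_n$-set separates.
\end{lemma}

\begin{proof}
Let $A_i=\{c:\neg\Phi_n(\tr{c,z_i,2})\}$. This is the set of keys of bans of level $n$ with target $z_i$. Distinct promises of level $n$ have distinct keys, so $A_0\cap A_1=\emptyset$. Suppose that $\Sigma^1_n$-formulas $\psi_0,\psi_1$ with parameters in $M_\alpha$ define complementary sets $B_i\supseteq A_i$, and let $s=s_\alpha$.

Apply Corollary \ref{add} without new promises to get a legal $u\ge s$ and a real $c\in M^u\setminus M^s$. Let $v_i$ be $u|n$ together with a ban of level $n$ with key $c$ and target $z_i$. As $W_n(u)\subseteq M^s$, the state $v_i$ is sound. The other clauses of prelegality are not affected by the ban, so $v_i$ is prelegal. No $\Pi$-separator of level $n$ is guaranteed. Hence all $\Pi$-values of $v_i$ of level $n$ are values of $s|n\preceq v_i$. So $v_i$ is full and covered, and therefore legal.

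By Corollary \ref{lift}, $v_i=t_i|n$ for a legal $\omega$-state $t_i\ge s$. We have $v_i\nvdash\Phi_n(\tr{c,z_i,2})$. Since $A_i\subseteq B_i$, Lemma \ref{truth}(b) yields $v_i\vdash\psi_i(c)$. Now $v_i\preceq u|n$, so $u\vdash\psi_i(c)$ for both $i$ by Lemma \ref{abs}(b). By Lemma \ref{truth}(b) the sets $B_0$ and $B_1$ meet, a contradiction.
\end{proof}

The next lemma completes the proof of Theorem A.

\begin{lemma}
Let $n\ge3$, let $\varphi_i(x)$ be $\Phi_n(\tr{(x)_i,z_0,2})$, and let $A_i$ be the set it defines in $L[G]$. Then no pair of $\bS^1_n$-sets reduces $A_0,A_1$, and no pair of $\bP^1_n$-sets reduces their complements.
\end{lemma}

\begin{proof}
Let $\psi_0,\psi_1$ be $\Sigma^1_n$-formulas with parameters in $M_\alpha$. By Corollary \ref{add} there is a legal $u\ge s_\alpha$ whose new promises are two bans $b_0,b_1$ of level $n$, with target $z_0$ and distinct keys $c_0,c_1$. Let $x=c_0\oplus c_1$. For $S\subseteq\{0,1\}$ let $v_S$ be $u|n$ without the bans $b_i$, $i\in S$. By Lemma \ref{abs} each $v_S$ is legal, and $v_S\vdash\psi$ implies $v_{S'}\vdash\psi$ for $S\subseteq S'$. By Lemma \ref{decode}, $v_S\vdash\varphi_i(x)$ if and only if $i\in S$.

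By Corollary \ref{lift} and Lemma \ref{truth}(b), the pattern of truth values which $v_S$ gives to $\varphi_0,\varphi_1,\psi_0,\psi_1$ at $x$ occurs at some real of $L[G]$.

Suppose that $\psi_0,\psi_1$ define a pair reducing $A_0,A_1$. Then $v_{\{i\}}\vdash\psi_i(x)$ for both $i$. So $v_{\{0,1\}}\vdash\psi_i(x)$ for both $i$, and the pair is not disjoint. Suppose instead that $\neg\psi_0,\neg\psi_1$ define a pair reducing the complements. Then $v_{\{1-i\}}\nvdash\psi_i(x)$ for both $i$. So $v_\emptyset\nvdash\psi_i(x)$ for both $i$, and again the pair is not disjoint.
\end{proof}

\section{Lightface separation}\label{sec:light}

For Theorem B we only have to choose the initial state more carefully.

\begin{lemma}\label{initial}
There is a legal $\omega$-state $s_0$ on $L$ which contains every $o_n$ and no guarantee for any $o_n$, and which has the following property. If $n\in E$, every parameter-free pair of $\Sigma^1_n$-formulas which is exclusive over $s_0|n$ is the pair of a guaranteed $\Sigma$-separator of $s_0$ with a recursive key.
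\end{lemma}

\begin{proof}
Assign distinct recursive reals other than $z_0$ to the parameter-free pairs of all levels, to serve as keys. We construct $s_0$ level by level. By Fact \ref{def} this can be done inside $L$. There will be no bans and no $\Pi$-values. So all sets $W_n$ are empty, and prelegality implies legality.

At each level $k$ the $\Sigma$-separators will form a sequence $(q_\xi:\xi<\delta)$ such that
\begin{itemize}
\item each $q_\xi$ is total and flexible, and $Z_{q_\xi}=\{q_\eta:\eta<\xi\}$;
\item the pair of $q_\xi$ is exclusive over $(s_0|k)[J_{q_\xi}]$.
\end{itemize}

Suppose that the legal state $s_0|(n-1)$ has been built, and let $(q_\xi:\xi<\delta)$ be the sequence at level $n-1$, which is empty if $n=3$. We begin level $n$ with $o_n$ and with guarantees $p_\xi$ for $q_\xi$, where $J_{p_\xi}=\{p_\eta:\eta<\xi\}$ and $Z_{p_\xi}=\emptyset$. Call the resulting $n$-state $s$. It is sound and full. In every $t\in\Ext_{p_\xi}(s)$ the members of $Z_{q_\xi}$ are guaranteed and hence total. So Lemma \ref{side}, applied to $t^-$, shows that $p_\xi$ is justified. Thus $s$ is legal.

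If $n\notin E$, level $n$ is finished. If $n\in E$, we repeat the following step as long as possible, taking unions at limits. Let $s$ be the current legal $n$-state. Choose a parameter-free pair which is exclusive over $s$ and has not been treated yet. Add a $\Sigma$-separator $q$ for it with the assigned key, where $J_q=I^s_n$ and $Z_q$ is the set of $\Sigma$-separators in $I^s_n$. By Lemma \ref{side} with $t=s$, we can give $q$ an admissible value at every real of $L$.

For each promise $p$, the set $\Ext_p(s)$ depends only on $s[J_p]$, which later steps do not change. So all states in this process are legal, including those at limits. There are only countably many pairs, so the process stops. We let $s_0|n$ be its last state. The two displayed conditions hold at level $n$, and every parameter-free pair which is exclusive over $s_0|n$ has been treated. The separators receive their guarantees at level $n+1$.
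\end{proof}

\begin{proof}[Proof of Theorem B]
Run the iteration of Section 4 from the state $s_0$ of Lemma \ref{initial}. Let $n\in E$. A parameter-free pair which defines disjoint $\Sigma^1_n$-sets in $L[G]$ is exclusive over $s_0|n$ by Lemma \ref{truth}(c). So it has a guaranteed $\Sigma$-separator with a recursive key, and Lemma \ref{delta} gives a lightface $\Delta^1_n$ separating set. For $n\notin E$ apply Lemma \ref{failS}.
\end{proof}

\section{Further remarks and open problems}\label{sec:open}

By Theorem A, there is no provable connection between the boldface separation properties of different classes above the second level. This changes once reduction is taken into account. The following observation may well be folklore.

\begin{proposition}\label{obstruction}
If $n\ge1$ and $\bP^1_n$ has the reduction property, then $\bS^1_{n+1}$ does not have the separation property.
\end{proposition}

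\begin{proof}
Let $U(a,x)\Leftrightarrow\exists y\,R(a,x,y)$ be universal for $\bS^1_{n+1}$, with $R\in\Pi^1_n$. Let $B_0,B_1\in\bP^1_n$ reduce the two sets $\{(x,y_0,y_1):R((x)_i,x,y_i)\}$, $i<2$. Put
\[P_i=\{x:\exists y_i\,\forall y_{1-i}\ (x,y_0,y_1)\in B_i\}.\]
These are disjoint $\bS^1_{n+1}$-sets. If $U((x)_i,x)$ holds and $U((x)_{1-i},x)$ fails, then $x\in P_i$. Suppose that a $\bD^1_{n+1}$-set $D$ contains $P_0$ and misses $P_1$. Choose $x$ such that $(x)_1$ is a $U$-code for $D$ and $(x)_0$ is a $U$-code for its complement. Then $x\in D$ implies $x\in P_1$, and $x\notin D$ implies $x\in P_0$. Both are impossible.
\end{proof}

\begin{question}
Reduction for a boldface projective class implies separation for its dual and excludes separation for the class itself. Are these facts and Proposition \ref{obstruction} the only restrictions on the joint pattern of reduction and separation above the second level?
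\end{question}

Our separating sets for $\bP^1_n$-pairs use a new real as a parameter. The argument of Section \ref{sec:light} does not remove it. Whether two $\Sigma^1_n$-sets cover the reals depends on level $n+1$ of the state, and that level is built after level $n$ has been fixed.

\begin{question}
Can the lightface classes $\Sigma^1_3$ and $\Pi^1_3$ both have the separation property for sets of reals? Can $\Sigma^1_n(a)$ and $\Pi^1_n(a)$ both have it for all $n\ge3$ and all reals $a$?
\end{question}

Our coding requires that no real dominates all constructible elements of $\omega^\omega$. So it does not apply to the following problem.

\begin{question}
Can $\bS^1_3$- and $\bP^1_3$-separation both hold while every projective set has the Baire property?
\end{question}

\begin{thebibliography}{99}

\bibitem{Addison} J. W. Addison, \emph{Some consequences of the axiom of constructibility}, Fund. Math. 46 (1959), 337--357.

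\bibitem{Ho1} S. Hoffelner, \emph{Forcing the $\Sigma^1_3$-separation property}, J. Math. Log. 22 (2022); arXiv:1912.11811.

\bibitem{Ho2} S. Hoffelner, \emph{A failure of $\Pi^1_{n+3}$-reduction in the presence of $\Sigma^1_{n+3}$-separation}, arXiv:2312.02540.

\bibitem{Ho3} S. Hoffelner, \emph{Global $\Sigma$-separation and fixed-level $\Pi$-uniformization in forcing extensions of $L$}, arXiv:2611.37334.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JS} R. B. Jensen and R. M. Solovay, \emph{Some applications of almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{KL1} V. Kanovei and V. Lyubetsky, \emph{On Harrington's model in which Separation holds but Reduction fails at the 3rd projective level, and on some related models of Sami}, arXiv:1810.12542.

\bibitem{KL2} V. Kanovei and V. Lyubetsky, \emph{Models of set theory in which separation theorem fails}, arXiv:1905.11241.

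\bibitem{KL3} V. Kanovei and V. Lyubetsky, \emph{A model in which the Separation principle holds for a given effective projective Sigma-class}, arXiv:2204.03915.

\bibitem{Moschovakis} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{Robinson} A. Robinson, \emph{Infinite forcing in model theory}, in: Proceedings of the Second Scandinavian Logic Symposium, North-Holland, 1971, 317--340.

\bibitem{Steel} J. R. Steel, \emph{Determinateness and the separation property}, J. Symbolic Logic 46 (1981), 41--44.

\bibitem{VanWesep} R. Van Wesep, \emph{Separation principles and the axiom of determinateness}, J. Symbolic Logic 43 (1978), 77--81.

\end{thebibliography}

\end{document}
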